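\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=1.3in,right=1.3in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\matP{{\mathbb{P}}}
\newcommand\matZ{{\mathbb{Z}}}
\newcommand{\partition}[1]{{[\![#1]\!]}}

\begin{document}

\title{Solution of Heawood's empire problem\\ on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In 1890 Heawood bounded the number of colours needed for a map on a closed surface whose countries are grouped into empires of at most $m$ countries each. Jackson and Ringel conjectured that for $m\geqslant2$ his bound is always attained. We prove this conjecture for every non-orientable surface and every $m\geqslant 2$, with no exceptions. It was known for the projective plane, for the Klein bottle, and for three of the twelve residue classes of the bound modulo $12$; we settle the other nine. Our maps are explicit, and they are found without current graphs or computers. We reduce the problem to realization problems of Hurwitz type, which we solve by reduction moves, in part using results of Baroni and Petronio.
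\end{abstract}

\noindent
An \emph{empire graph} in a closed connected surface $\Sigma$ is a finite graph embedded in $\Sigma$ with a label on each vertex. The vertices are the \emph{countries}, and those with a given label form an \emph{empire}. This is the dual picture of a map. A colouring assigns a colour to each empire, so that distinct empires joined by an edge get distinct colours. Let $c(\Sigma,m)$ be the least number of colours that suffices for all the empire graphs in $\Sigma$ whose empires have at most $m$ countries. Heawood~\cite{Hea} showed that for $m\geqslant2$
\begin{equation}\label{heawood:eq}
c(\Sigma,m)\leqslant H(\Sigma,m)=\left\lfloor\frac{6m+1+\sqrt{(6m+1)^2-24\chi(\Sigma)}}{2}\right\rfloor .
\end{equation}
The number $H(\Sigma,m)$ is the largest integer $n$ satisfying the Euler condition
\begin{equation}\label{euler:eq}
\frac{n(n-1)}2\leqslant 3\big(mn-\chi(\Sigma)\big).
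\end{equation}
We say that a triple $(\Sigma,n,m)$ satisfying~(\ref{euler:eq}) is a \emph{candidate datum}. It is \emph{realizable} if $\Sigma$ contains an empire graph with $n$ mutually adjacent empires, each with at most $m$ countries. In that case $c(\Sigma,m)\geqslant n$.

The question whether equality holds in~(\ref{heawood:eq}) is \emph{Heawood's empire problem}; see~\cite[Section 3.1]{JT} and the survey~\cite{dH}. The expected answer~\cite{JR85} is the following.

\begin{conj}\label{main:conj}
One has $c(\Sigma,m)=H(\Sigma,m)$ for all $\Sigma$ and all $m\geqslant2$.
\end{conj}

\paragraph{Notation}
We write $\matP$ for the projective plane and $h\cdot\matP$ for the connected sum of $h$ copies of it. Partitions are written in double brackets, with exponents for repeated entries. A partition $\pi$ of $k$ has $\ell(\pi)$ entries, and we set $v(\pi)=k-\ell(\pi)$.

\paragraph{Earlier results}
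The case $m=1$ is the Map Colour Theorem~\cite{Rin}, in which the Klein bottle is an exception. For the sphere, Conjecture~\ref{main:conj} was proved by Jackson and Ringel~\cite{JR84}, and again by Wessel~\cite{Wes}. For the other orientable surfaces the cases treated in~\cite{JR85,dH} are:
\begin{itemize}
\item The torus (a result of Taylor);
\item $H\equiv1\pmod{12}$ with $m$ even, and $H\equiv4,7\pmod{12}$ with $m$ odd;
\item Genus $3$ with $m=2$.
\end{itemize}
For non-orientable surfaces we have the next result. It is due to Jackson and Ringel~\cite{JR83,JR85}, except for the Klein bottle with $m=2$, which is due to Borodin~\cite{Bor}.

\begin{thm}\label{known:thm}
Let $\Sigma$ be non-orientable and $m\geqslant2$. Then $c(\Sigma,m)=H(\Sigma,m)$ if $\Sigma=\matP$, or if $H(\Sigma,m)\equiv1,4,7\pmod{12}$. The latter case includes the Klein bottle.
\end{thm}

We prove here that Conjecture~\ref{main:conj} holds for all non-orientable surfaces (Theorem~\ref{main:thm}). We use Theorem~\ref{known:thm} only for $\Sigma=\matP$ and for $H\equiv1\pmod6$.

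\paragraph{Reduction moves}
We use some tools from the work of Baroni and Petronio~\cite{BP} on the Hurwitz existence problem. They pass from a datum $\mathcal D$ to a simpler one $\mathcal D'$ by a \emph{reduction move} $\mathcal D\leadsto\mathcal D'$, that is, in such a way that a realization of $\mathcal D'$ yields one of $\mathcal D$. Their topological moves lower the genus, and the realization is recovered by attaching a handle and collapsing arcs between vertices of the same colour. Their algebraic moves merge two branching points.

We show that an extremal empire graph can be assembled from three copies of a cell decomposition built on a complete graph. The copies are joined along a surface that solves a problem of Hurwitz type. We solve that problem by connected sums when the number of empires is a multiple of $3$, and by an algebraic move and the main theorem of~\cite{BP} otherwise. Our move $T_3$ is a cross-cap version of their topological moves.

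\paragraph{Further remarks}
Several other ingredients have a history. The division of the empires into three cyclically ordered layers is Bose's construction of triple systems~\cite{Bose}, which was applied to embeddings of complete graphs in~\cite{GGS}. Embeddings of complete graphs with Hamiltonian faces were studied by Ellingham and Stephens~\cite{ES}. Gluing surfaces along vertex links, and replacing each vertex by several copies, are techniques of Bouchet~\cite{Bou78,Bou82}. The zigzag cycles of Section~\ref{three:sec} go back to Walecki, and adding an adjacency through a cross-cap is classical~\cite{Rin}.

\begin{rem}
We do not settle the orientable half of Conjecture~\ref{main:conj}. The pieces from which we build our surfaces are in general non-orientable.
\end{rem}

Sections~\ref{top:sec} and~\ref{alg:sec} contain the topological and the algebraic moves, respectively. In Section~\ref{statement:sec} we state the main result and reduce it to one datum for each $n$ and $m$. These data are realized in Section~\ref{three:sec} when $3$ divides $n$, and in Section~\ref{other:sec} when it does not.

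\section{Systems, frames\\ and topological reduction moves}\label{top:sec}

The auxiliary surfaces of this section are allowed to be disconnected.

\paragraph{Systems}
Let $Q$ be a set of $k+1$ \emph{points}, one of which is called $\infty$. Consider $k$ spanning $2$-regular subgraphs of the complete graph on $Q$, called \emph{factors}, such that each edge lies in exactly two of them. Two factors may coincide as subgraphs. Take a polygon for each cycle of each factor, and glue together the two sides lying over each edge. The result is a closed surface $S$.

The \emph{link} of $a\in Q$ is the $2$-regular multigraph whose nodes are the factors and which has, for each $b\neq a$, an edge between the two factors containing $ab$. The vertices of $S$ over $a$ correspond to the cycles of this link. We denote their number by $\alpha(a)$, and the number of cycles of a factor $F$ by $\beta(F)$.

\begin{defn}
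The above family of factors is a \emph{system of order $k$} if each component of $S$ has a vertex over $\infty$. Its \emph{type} is the partition of $k$ given by the lengths of the cycles of the link of $\infty$. The system is \emph{$m$-uniform} if all the factors are Hamiltonian cycles and $\alpha(a)=m$ for all $a\neq\infty$.
\end{defn}

The condition on the components holds automatically if at most one factor is not Hamiltonian. Note also that no entry of the type equals $1$.

\paragraph{Frames}
Indices of layers are always taken modulo $3$.

\begin{defn}
A \emph{frame of degree $k$ and type $\pi$} is a closed surface with a $4$-valent graph whose faces are discs. The vertices are divided into three \emph{layers} $L_0,L_1,L_2$ of size $k$, and the faces into \emph{ports} and \emph{rounds}, so that:
\begin{itemize}
\item Each edge lies between a port and a round;
\item Each port has an index $i$, and is bounded by a cycle alternating between $L_i$ and $L_{i+1}$;
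\item Each vertex of $L_i$ lies on one port of index $i$ and on one of index $i-1$;
\item For each $i$, the half-lengths of the ports of index $i$ are the entries of $\pi$.
\end{itemize}
A \emph{hub} is a family of rounds bounded by disjoint cycles that together contain all the vertices. We say that the frame \emph{has $r$ hubs} if $r$ disjoint such families are given and all the other rounds are triangles.
\end{defn}

The next move is the one that turns the empire problem into a problem about partitions.

\begin{prop}[Move $G$]\label{glue:prop}
Take a system of order $k$ and a frame of degree $k$ with $r$ hubs, both of type $\pi$. They can be glued to give a closed surface $\Sigma$ with a labelled graph whose faces are triangles, with the following properties.
\begin{enumerate}
\item The labels are the $3k$ vertices of the frame and the $r$ hubs. Every edge has distinct labels at its ends. Any two labels are joined by exactly one edge, except that two hubs are not joined.
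\item Each vertex of the frame is identified with a point $a\neq\infty$ and with a factor $F$, and it labels $\alpha(a)+\beta(F)-1$ countries. A hub labels as many countries as it has rounds.
\item $\Sigma$ is connected if the frame or $S$ is, and it is non-orientable if the frame or $S$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Cone each polygon of $S$ from a new vertex, labelled by its factor. Now any two points are joined by exactly one edge, and so are any point and any factor. Hence the closed stars of the vertices over $\infty$ are disjoint discs. Their boundary cycles alternate between points and factors, have the entries of $\pi$ as half-lengths, and show each label other than $\infty$ exactly once. Remove the interiors of these discs, and take three copies $S_0,S_1,S_2$ of what is left.

Remove the interiors of the ports from the frame. Glue the boundary cycles of $S_i$ to those of the ports of index $i$, sending points to $L_i$ and factors to $L_{i+1}$. \emph{Any} isomorphisms of cycles with this property may be used. The points and factors of $S_i$ are thereby identified with $L_i$ and $L_{i+1}$, and we relabel all the vertices of $S_i$ accordingly. Finally, cone each round belonging to a hub from a new vertex labelled by that hub.

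Around a vertex of $L_i$ we see in turn a round, $S_i$, a round and $S_{i-1}$, so we have a closed surface. The piece $S_i$ contains one edge for each pair of labels within $L_i$, and one for each pair in $L_i\times L_{i+1}$. This gives~1. The $\alpha(a)$ vertices in $S_i$ and the $\beta(F)$ vertices in $S_{i-1}$ carrying a given label have exactly one vertex in common, which gives~2. Every component of every $S_i$ meets the frame, and every component of the frame meets every $S_i$. Removing open discs affects neither connectedness nor orientability, so~3 follows.
\end{proof}

\paragraph{Frames without hubs}
Take $2k$ triangles with corners coloured $0,1,2$, and glue their sides in pairs, respecting the colours. The resulting \emph{coloured triangulation} is a dessin d'enfant with the centres of its regions added, on a surface that need not be orientable. Call \emph{size} of a vertex half its valence, and suppose that in each colour the sizes are the entries of $\pi$. Joining the midpoints of the sides within each triangle, we get a frame of type $\pi$ without hubs. Its layer $L_i$ consists of the midpoints of the edges with colours $i-1$ and $i$, and its ports of index $i$ surround the vertices of colour $i$.

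Both the following moves apply if the second partition is realized by a coloured triangulation having a triangle $\Delta$ whose three vertices have size $x$.

\begin{prop}[Moves $T_1$ and $T_2$]
The following are reduction moves:
$$T_1:\ \partition{x+1,\ldots}\leadsto\partition{x,\ldots},\qquad\qquad T_2:\ \partition{x+1,2,\ldots}\leadsto\partition{x,\ldots}.$$
Performing $T_1$ adds a cross-cap and replaces $\Delta$ by three triangles with the same vertices. Performing $T_2$ creates three vertices of size $2$ that span a triangle.
\end{prop}

\begin{proof}
Colour an octahedron so that opposite vertices have the same colour. Its antipodal quotient is a coloured triangulation of $\matP$ with three vertices of size $2$ and four triangles. Take the connected sum along $\Delta$ with this quotient for $T_1$, and with the octahedron itself for $T_2$. In both cases each vertex of $\Delta$ loses one corner and gains three.
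\end{proof}

\begin{prop}\label{frames:prop}
There exist connected frames without hubs as follows:
\begin{enumerate}
\item A non-orientable one of type $\partition{d}$, for each $d\geqslant2$;
\item One of degree $k$ whose type has $m$ entries, all at least $2$, for $m\geqslant2$ and $k\geqslant3m-2$;
\item A non-orientable one of type $\partition{d+t,3,2^t}$, for $d\geqslant2$ and $1\leqslant t\leqslant2d$. It has vertices $o_i\in L_i$ such that $o_i$ and $o_{i+1}$ are opposite on a hexagonal port of index $i$, for each $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Start from the sphere made of two triangles, which realizes $\partition{1}$. For~1, perform $T_1$ exactly $d-1$ times. This gives $2d$ triangles, all with the same three vertices. For~2, perform $T_2$ exactly $m-1$ times and then $T_1$ exactly $k-3m+2$ times, always at a triangle spanned by the three newest vertices.

For~3, perform $T_2$ at $t$ of the $2d$ triangles obtained in~1. Then perform it once more, at the triangle $\Delta$ spanned by the last three vertices created. Each vertex of $\Delta$ now has three corners on either side of the cycle $\partial\Delta$. So we can take as the $o_i$'s the midpoints of the edges of $\partial\Delta$.
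\end{proof}

\paragraph{Collapse through cross-caps}
Move $G$ does not make two hubs adjacent. The next move repairs this, and it can remove one country at the same time.

\begin{prop}[Move $T_3$]\label{T3:prop}
Let $\Sigma$ be a connected surface obtained by move $G$ from a frame with two hubs $x$ and $y$. Suppose that $y$ has $m$ rounds and $x$ has $m+\varepsilon$, with $\varepsilon\in\{0,1\}$. After adding $\varepsilon+1$ cross-caps to $\Sigma$ we can make $x$ and $y$ adjacent, with $m$ countries each, keeping all the other countries and adjacencies.
\end{prop}

\begin{proof}
If an arc passes through a vertex $u$ of the graph, one cross-cap makes it avoid $u$. To see this, expand $u$ into a short edge crossing the arc once, put a cross-cap at the crossing so that the two become disjoint, and contract the short edge again.

\medskip

\noindent\textsc{Case 1:} $\varepsilon=0$.
A vertex $u$ of the frame lies on a triangle having a country of $x$ as a vertex, and on another one having a country of $y$ as a vertex. Join these two countries by an arc that runs within the two triangles and through $u$. One cross-cap turns this arc into an edge.

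\medskip

\noindent\textsc{Case 2:} $\varepsilon=1$.
Since $x$ has more rounds than $y$, there are consecutive vertices $u,w$ on a round of $y$ that lie on different rounds of $x$. Let $x',x''$ be the centres of the latter rounds and $y'$ that of the former. Draw an arc from $x'$ through $u$, across the triangle $y'uw$, and through $w$ to $x''$. Join $y'$ to this arc by an edge inside $y'uw$. Two cross-caps make the arc avoid $u$ and $w$. Collapsing it then fuses $x'$ and $x''$ into a single country adjacent to $y'$.
\end{proof}

\section{Branched covers\\ and an algebraic reduction move}\label{alg:sec}

A list $(\pi_1,\ldots,\pi_q)$ of partitions of $k$, none equal to $\partition{1^k}$, is \emph{admissible} if $v(\pi_1)+\ldots+v(\pi_q)$ is even and at least $2k-2$. It is \emph{realizable} if some connected orientable surface has a branched cover of degree $k$ onto the sphere with $q$ branching points, the local degrees over the $j$-th one being the entries of $\pi_j$.

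\paragraph{Known results}
We need three facts. They are, in order, \cite[Proposition~5.2]{EKS}, the case of four branching points of~\cite[Theorem~3.1]{BP}, and~\cite[Proposition~2.6]{BP}.

\begin{thm}\label{length1:thm}
An admissible list containing $\partition{k}$ is realizable.
\end{thm}

\begin{thm}\label{length2:thm}
An admissible list of four partitions, one of which has length $2$, is realizable unless it is $(\partition{3,1},\partition{2^2},\partition{2^2},\partition{2^2})$ or $(\partition{5,3},\partition{2^4},\partition{2^4},\partition{2^4})$, up to order.
\end{thm}

\begin{prop}[Move $A$]\label{A:prop}
Let $(\pi_1,\ldots,\pi_q)$ be admissible, with $k\geqslant3$. Suppose that $v(\pi_1)+v(\pi_2)$ and $v(\pi_3)+\ldots+v(\pi_q)$ are both at least $k-1$. Then there is a reduction move to an admissible list $(\sigma,\pi_3,\ldots,\pi_q)$. Here $\sigma=\partition{k/2,k/2}$ if $\pi_1=\pi_2=\partition{2,\ldots,2}$. Otherwise $\sigma=\partition{k}$ if $v(\pi_1)+v(\pi_2)\equiv k-1\pmod 2$, and $\sigma=\partition{k-1,1}$ if not.
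\end{prop}

\paragraph{Frames with hubs}
Draw a triangle in the sphere and double each of its sides. This is a frame of degree $1$, with three ports and two rounds. Consider a cover of degree $k$ branched only over the centres of these five faces, with partition $\pi$ over each port and partitions $\rho,\rho'$ over the rounds. The preimage of the graph is a frame of degree $k$ and type $\pi$. The faces over the two rounds form two hubs, with $\ell(\rho)$ and $\ell(\rho')$ rounds. If there is no branching over the second round, the faces over it are triangles, and we can regard the frame as having one hub.

\begin{prop}\label{hubs:prop}
Let $k\geqslant2m\geqslant4$, and let $\pi$ be a partition of $k$ with no entry $1$.
\begin{enumerate}
\item If $k$ is odd and $\ell(\pi)=m$, there is a connected frame of type $\pi$ with one hub, which has $m$ rounds.
\item There is a connected frame of type $\pi$ with two hubs, one having $m$ rounds and the other $m$ or $m+1$.
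\end{enumerate}
\end{prop}

\begin{proof}
Note that $v(\pi)\geqslant k/2$. For~1, the list $(\pi,\pi,\pi,\pi)$ is admissible. Move $A$ reduces it to $(\partition{k},\pi,\pi)$, which is realizable by Theorem~\ref{length1:thm}.

For~2, let $\rho'=\partition{2^{m-1},k-2m+2}$. Let $\rho$ be either $\rho'$ or a partition obtained by splitting one entry of $\rho'$ in two, the choice being made so that $v(\rho)+v(\rho')+3v(\pi)$ is even. We have
$$v(\rho)+v(\rho')\geqslant2k-2m-1\geqslant k-1,\qquad 3v(\pi)\geqslant k-1.$$
So $(\rho,\rho',\pi,\pi,\pi)$ is admissible, and move $A$ reduces it to $(\sigma,\pi,\pi,\pi)$ with $\ell(\sigma)\leqslant2$. Move $A$ never gives $\sigma=\partition{5,3}$. It could give $\partition{3,1}$ only for $k=4$ and $\rho=\rho'$, but then $\rho=\rho'=\partition{2,2}$ and $\sigma=\partition{2,2}$. Theorems~\ref{length1:thm} and~\ref{length2:thm} therefore show that the list is realizable.
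\end{proof}

\section{Statement and minimal data}\label{statement:sec}

Our main result is the following.

\begin{thm}\label{main:thm}
For every closed connected non-orientable surface $\Sigma$ and every $m\geqslant2$,
$$c(\Sigma,m)=\left\lfloor\frac{6m+1+\sqrt{(6m+1)^2-24\chi(\Sigma)}}{2}\right\rfloor .$$
\end{thm}

For $n\geqslant6m+1$, the least $h$ such that $(h\cdot\matP,n,m)$ is a candidate datum is
$$h(n,m)=2-mn+\left\lceil\frac{n(n-1)}6\right\rceil .$$
We call $(h(n,m)\cdot\matP,n,m)$ the \emph{minimal datum} for $n$ and $m$. The next two sections prove the following.

\begin{thm}\label{minimal:thm}
If $m\geqslant2$, $n\geqslant6m+2$ and $n\not\equiv1\pmod6$, the minimal datum for $n$ and $m$ is realizable.
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{main:thm}]
Let $\Sigma=h\cdot\matP$ and $n=H(\Sigma,m)$. By Theorem~\ref{known:thm} we can assume $h\geqslant2$ and $n\not\equiv1\pmod6$. Then $\chi(\Sigma)\leqslant0$ gives $n\geqslant6m+1$, whence $n\geqslant6m+2$. Moreover $h\geqslant h(n,m)$ by~(\ref{euler:eq}). Realize the minimal datum and add $h-h(n,m)$ cross-caps away from the graph. This shows that $c(\Sigma,m)\geqslant n$, and~(\ref{heawood:eq}) is the opposite inequality.
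\end{proof}

\begin{rem}\label{count:rem}
Suppose that move $G$, with $r\leqslant1$ hubs, gives a connected non-orientable surface $\Sigma$ in which every empire has $m$ countries. The graph has $mn$ vertices and $n(n-1)/2$ edges, where $n=3k+r$, and its faces are triangles. So $\chi(\Sigma)=mn-n(n-1)/6$, and the minimal datum is realized.
\end{rem}

\section{Realizability for multiples of three}\label{three:sec}

In this section we construct all the systems we need, and then we treat the case $n=3k$.

\paragraph{Zigzag cycles}
For $p\geqslant2$, divide the edges of the complete graph on $\matZ_p\cup\{*\}$ into the sets
$$E_s=\{ab:\ a,b\in\matZ_p,\ a\neq b,\ a+b=s\}\cup\{{*a}:\ 2a=s\},\qquad s\in\matZ_p.$$
Each $a\in\matZ_p$ is on exactly one edge of each $E_s$. The union $C_s=E_s\cup E_{s+1}$ is a Hamiltonian cycle. Indeed, it is obtained by joining $*$ to both ends of the path $P_s$ that runs through $\matZ_p$ in the order
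$$a,\ a+1,\ a-1,\ a+2,\ \ldots\quad(s=2a),\qquad a,\ a-1,\ a+1,\ a-2,\ \ldots\quad(s=2a-1).$$
The edges of $E_s$ lie in $C_{s-1}$ and $C_s$. So the $C_s$'s form a system, which we call the \emph{base}. In it, the link of each $a\in\matZ_p$ is the single cycle $(C_0,\ldots,C_{p-1})$. The same holds for $*$ if $p$ is odd. If $p$ is even, the link of $*$ consists of $p/2$ cycles of length $2$, each formed by two edges $*a$ and $*(a+p/2)$.

\begin{prop}\label{odd:prop}
Let $k$ be odd, and let $\pi$ be a partition of $k$ with $m$ entries, all at least $2$. There is an $m$-uniform system of type $\pi$ whose surface is non-orientable.
\end{prop}

\begin{proof}
Take $p=k$ and $\infty=*$. The $E_s$'s are perfect matchings. If $t-s$ is invertible in $\matZ_k$, then $E_s\cup E_t$ is the image of $C_0$ under an affine bijection of $\matZ_k$, so it is Hamiltonian.

Divide $\matZ_k$ into intervals whose lengths are the entries of $\pi$. Order each interval cyclically, going up through alternate elements and coming back through the others. This defines a permutation $\gamma$ of cycle type $\pi$ such that $\gamma(s)-s\in\{\pm1,\pm2\}$ for all $s$. Take as factors the cycles $E_s\cup E_{\gamma(s)}$. Every link has one cycle for each cycle of $\gamma$, of the same length. So the system is $m$-uniform of type $\pi$.

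Since $k$ is odd, some interval $J$ contains three elements $s,s+1,s+2$. Consider the part of $S$ whose edges are those of the $E_t$'s with $t\in J$. Around each of its vertices the indices $t$ appear in the cyclic order $\gamma$ or in the reverse one. If $S$ were oriented, the two ends of each edge would show opposite orders, so the graph $\bigcup_{t\in J}E_t$ would be bipartite. But it contains the triangle with vertices $(s-1)/2$, $(s+1)/2$, $(s+3)/2$.
\end{proof}

\paragraph{Doubling the base}
Replace each point $a$ of the base by two \emph{twins} $a_0,a_1$, with indices in $\matZ_2$. We call the edge $a_0a_1$ the \emph{rung} at $a$. Take two \emph{copies} $C_s^0,C_s^1$ of each $C_s$, so that each edge of the base lies in four copies. Give the edge \emph{weight} $0$ in two of these copies and weight $1$ in the other two.

If $ab$ has weight $w$ in a copy, we replace it there by the two edges $a_0b_w$ and $a_1b_{1+w}$. Each copy then becomes a $2$-regular spanning graph on the twins, and it is Hamiltonian precisely when its total weight is odd. Each edge other than a rung lies in two copies.

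Call an edge of $E_s$ \emph{folded} if it has the same weight in $C_s^0$ and $C_s^1$, and hence also in $C_{s-1}^0$ and $C_{s-1}^1$. Call it \emph{crossed} otherwise. The set of folded edges can be prescribed arbitrarily.

\begin{lemma}\label{fold:lemma}
The link of $a_0$, and likewise that of $a_1$, is obtained from the link of $a$ as follows.
\begin{enumerate}
\item A cycle with $t\geqslant1$ folded edges is cut by them into $t$ paths. Each path gives one cycle, whose nodes are the copies of its nodes.
\item A cycle with no folded edge gives one or two cycles. We pass from one outcome to the other by exchanging, on one of its edges, the weights in the two copies of a factor.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge between $C$ and $C'$ in the link of $a$ gives two edges, each joining two copies with equal weight. If it is folded, they are $C^0C^1$ and $C'^0C'^1$. If it is crossed, they match $\{C^0,C^1\}$ with $\{C'^0,C'^1\}$, and the exchange of weights replaces this matching by the other one. Both statements follow.
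\end{proof}

\paragraph{Systems of even order}
Here we use the rungs to close up the doubled paths.

\begin{prop}\label{even:prop}
For $2\leqslant m\leqslant p$ there is an $m$-uniform system of type $\partition{2^p}$. For $m<p$ it can be chosen so that each component of its surface has at least two vertices over $\infty$.
\end{prop}

\begin{proof}
The points are $\infty$ and the twins of the elements of $\matZ_p$. Assign weights only to the edges within $\matZ_p$, and call $\Phi$ the graph of the folded ones. Each copy of $P_s$ becomes a pair of disjoint paths. Close it up using the rung at one end of $P_s$, and the path $b_0\,\infty\,b_1$ at the other end $b$. The result is a Hamiltonian cycle, whatever the weights.

Each $a\in\matZ_p$ is an end of two of the $P_s$'s, and therefore of four copies. We get a system provided that two of these copies use the rung at $a$ and two use $\infty$. Its type is $\partition{2^p}$, because the two copies using $\infty$ at $a$ share both $\infty a_0$ and $\infty a_1$. The choice between the rung and $\infty$ plays the role of a weight on $*a$, so Lemma~\ref{fold:lemma} applies to the links of $a_0$ and $a_1$. Direct the paths $P_s$ so that each point is the start of one and the finish of another.

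\medskip

\noindent\textsc{Case 1:} \emph{$m<p$ and $mp$ is even.}
Let $\Phi$ be any $m$-regular graph on $\matZ_p$. Let copy $0$ of each path use the rung at its start, and copy $1$ the rung at its finish. All the edges $*a$ are then crossed, so $\alpha=m$ at each twin.

\medskip

\noindent\textsc{Case 2:} \emph{$m=p$, or $m<p$ and both are odd.}
If $m=p$ let $\Phi$ be complete. Otherwise let $\Phi$ consist of the pairs with difference $\pm2,\ldots,\pm(m+1)/2$. Either way $\Phi$ is $(m-1)$-regular. Let both copies of each path use the rung at its start. All the edges $*a$ are then folded, so again $\alpha=m$.

\medskip

Now let $m<p$, and suppose that a component has only one vertex over $\infty$. Each polygon of the component passes through this vertex, so there are just two polygons, and the two corresponding factors have the same edges. In Case~1 they come from paths $P_s$ and $P_{s+1}$, which are distinct since $p\geqslant3$. In Case~2 they are the copies of one $P_s$, and they differ because $P_s$ has an edge with difference $\pm1$, which is crossed. Both cases are therefore impossible.
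\end{proof}

\paragraph{Transfer along a forest}
To get systems of order $2p+1$ we double the whole base, including $*$, and we add one more factor $Z$. Let $R$ be a union of disjoint paths, each with at least one edge, covering $\matZ_p\cup\{*\}$. Assign to each edge $ab$ of $R$ a copy containing it, its \emph{donor}, so that distinct edges have distinct donors. Then:
\begin{itemize}
\item The donor of $ab$ gives its two edges over $ab$ to $Z$, and receives the rungs at $a$ and $b$;
\item $Z$ also receives the rungs at the ends of the paths of $R$.
\end{itemize}
Now every edge, rungs included, lies in exactly two factors. A donor is Hamiltonian whatever its weights, since it consists of two disjoint paths joined by rungs at both ends. The factor $Z$ has one cycle for each path of $R$. The link of a twin of $a$ changes as follows.
\begin{itemize}
\item[(a)] If $a$ is an end of a path of $R$, one edge of the link is subdivided by the node $Z$. The number of cycles is unchanged.
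\item[(b)] Otherwise let $D,D'$ be the donors of the two edges of $R$ at $a$. The edges they give away correspond to two edges $DN$ and $D'N'$ of the link. These are replaced by the edge $DD'$ and the path $NZN'$. If they lay on different cycles, these cycles merge. If they formed a cycle of length $2$, it becomes a triangle.
\end{itemize}
For $0\leqslant a\leqslant p-2$, set $s(a)=2a$ if $p$ is even and $a<p/2$, and $s(a)=2a+1$ otherwise. The edge $\{a,a+1\}$ lies in $C_{s(a)}$, and $a\mapsto s(a)$ is a bijection onto $\matZ_p\setminus\{-1\}$.

\begin{prop}\label{connected:prop}
If $m<p$ and $2p+4\leqslant3m$, there is an $m$-uniform system of order $2p+1$ whose surface is connected.
\end{prop}

\begin{proof}
Set $d=p-1-m$ and $e=\lfloor d/2\rfloor$. The assumptions give $m\geqslant6$ and $2e+2\leqslant d+2<p/2$. Arrange the points of the base around a circle in the order $*,0,1,\ldots,p-1$, and let $R$ be the path that visits them in this order. The donor of $*0$ is $C_{-1}^1$, and that of $\{a,a+1\}$ is $C_{s(a)}^1$. So each $C_s^1$ is a donor and no $C_s^0$ is.

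\medskip

\noindent\textsc{Step 1:} \emph{The crossed edges.}
We cross the edge $\{p-1,*\}$ and all the pairs at distance $2,\ldots,e+1$ along the circle. The points joined so far to $*$ by crossed edges lie in the interval $J=\{-e-1,\ldots,e\}$ of $\matZ_p$, which has fewer than $p/2$ elements. If $d$ is odd we also cross the following edges:
\begin{itemize}
\item For odd $p$, the pairs at distance $(p+1)/2$ along the circle;
\item For even $p$, the pairs $\{a,a+p/2\}$ in $\matZ_p$, except for one pair $\{b,b+p/2\}$ disjoint from $J$, in place of which we cross $*b$ and $*(b+p/2)$.
\end{itemize}
All the other edges are folded, including those of $R$. Each of $0,\ldots,p-2$ is on $m+1$ folded edges, and $p-1$ is on $m$ of them. By Lemma~\ref{fold:lemma}, the links of their twins have $m+1$ and $m$ cycles, respectively.

Unless $d$ is odd and $p$ is even, $*$ is on $m$ folded edges and each cycle of its link contains one, since no two elements of $J$ differ by $p/2$. In the remaining case $*$ is on $m-1$ folded edges, and exactly one cycle of its link has none. We choose the weights so that this cycle gives a single cycle. In all cases the links of $*_0$ and $*_1$ have $m$ cycles.

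\medskip

\noindent\textsc{Step 2:} \emph{The weights.}
Adding $1$ to all four weights of an edge of $E_s$ changes the total weights of $C_{s-1}^0$ and $C_s^0$, and of no other $C_t^0$. Exchanging the weights of the crossed edge $\{p-1,*\}$ in the two copies of a factor containing it changes the total weight of just one $C_t^0$. Neither operation affects the numbers of cycles found in Step~1, because the cycles through $\{p-1,*\}$ in the links of $p-1$ and $*$ contain folded edges. So we can make the total weight of every $C_s^0$ odd. After the transfer, all the factors are Hamiltonian.

\medskip

\noindent\textsc{Step 3:} \emph{The links after the transfer.}
By~(a), the twins of $*$ and of $p-1$ have $\alpha=m$. Let $0\leqslant a\leqslant p-2$. The donors of the two edges of $R$ at $a$ are copies of the following factors:
\begin{itemize}
\item For $a=0$, the pair $(C_{-1},C_0)$ or $(C_{-1},C_1)$;
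\item For $a>0$, one of the pairs $(C_{2a-1},C_{2a+1})$, $(C_{2a-2},C_{2a})$, $(C_{2a-2},C_{2a+1})$.
\end{itemize}
In the link of $a$, the two factors are joined by a path of at most three edges. One of these edges belongs to $R$, so it is folded. The complementary path also contains a folded edge, because $m+1>3$. By Lemma~\ref{fold:lemma} the two donors lie on different cycles in the link of each twin of $a$. By~(b) these cycles merge, and $\alpha=m$. Taking $\infty=*_1$, we have an $m$-uniform system.

\medskip

\noindent\textsc{Conclusion.}
Since the edges of $R$ are folded, each $C_s^0$ shares with $Z$ the edges given away by $C_s^1$. The donors of consecutive edges of $R$ share a rung, and the first donor shares a rung with $Z$. So the surface is connected.
\end{proof}

For order $2m+1$ we will not have a connected surface. Instead we reduce the number of components, at the cost of lowering $\alpha$ at one point, and we compensate by raising $\beta$ at one factor.

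\begin{prop}\label{extreme:prop}
Let $p\geqslant4$, $j=\lfloor p/2\rfloor$ and $t=p-j-1$. There is a system of type $\partition{2j,3,2^t}$, with a point $\omega\neq\infty$ and a factor $Z$, such that:
\begin{enumerate}
\item $\alpha(\omega)=p-j+1$, and $\alpha(a)=p$ for $a\neq\omega,\infty$;
\item $\beta(Z)=j$, and all the other factors are Hamiltonian;
\item In the link of $\infty$, the edge corresponding to $\omega$ is the side of a triangle opposite to the node $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Fold all the edges, and set $\omega=0_0$ and $\infty=0_1$. Before the transfer, each link consists of the $p$ cycles $(C_s^0,C_s^1)$.

\medskip

\noindent\textsc{Step 1:} \emph{The forest.}
Let $R$ consist of the following $j$ paths:
\begin{itemize}
\item The path $*,0,-1$, whose edges have the two copies of $C_{-1}$ as donors;
\item For odd $p$, the path $2,1,3$, whose edges have the two copies of $C_3$ as donors;
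\item The edges $\{a,a+1\}$ that pair off the remaining points, with donors $C_{s(a)}^1$. Here $a=1,3,\ldots,p-3$ for even $p$, and $a=4,6,\ldots,p-3$ for odd $p$.
\end{itemize}
The donors are distinct, because $s(a)\neq-1$ always, and $s(1)=3$ for odd $p$. By (a) and~(b), every link still has $p$ cycles after the transfer. Those of $\omega$ and $\infty$ consist of the cycles $(C_s^0,C_s^1)$ with $s\neq-1$, and of the triangle $(C_{-1}^0,C_{-1}^1,Z)$. The side $C_{-1}^0C_{-1}^1$ of this triangle corresponds to the rung $\omega\infty$, which gives~3.

\medskip

\noindent\textsc{Step 2:} \emph{The weights.}
Let $I=\{0,2,\ldots,2j-2\}$. The cycles $C_s$ with $s\in I$ are edge-disjoint. So we can give weight $0$, in both copies of each of them, to all their edges not containing the point $0$. Choose the other weights of the edges not containing $0$ arbitrarily, keeping these edges folded.

The point $0$ is on one edge of each $E_s$. Fix the weights of the one in $E_0$. Then choose in turn the weights of those in $E_1,\ldots,E_{p-1}$, so that the copies of $C_0,\ldots,C_{p-2}$ have odd total weight. Both copies of $C_{-1}$ are donors, so~2 holds after the transfer.

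\medskip

\noindent\textsc{Step 3:} \emph{An exchange of paths.}
For $s\in I$ the copy $C_s^0$ is not a donor. By the choice of the weights it is the union of two paths from $\omega$ to $\infty$. One has interior $\{a_0:a\neq0\}$ and the other has interior $\{a_1:a\neq0\}$, where $a$ runs over the points of the base. Permute the paths of the second kind cyclically among these $j$ factors. The factors remain Hamiltonian.

In the link of a point other than $\omega$ and $\infty$, this at most renames some nodes. In the links of $\omega$ and $\infty$, it merges the $j$ cycles $(C_s^0,C_s^1)$ with $s\in I$ into one cycle of length $2j$. This gives~1 and the stated type.
\end{proof}

\paragraph{Assembling the surface}
We can now realize the minimal data for the multiples of three.

\begin{thm}\label{three:thm}
If $m\geqslant2$ and $n=3k\geqslant6m+2$, the minimal datum for $n$ and $m$ is realizable.
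\end{thm}

\begin{proof}
We have $k\geqslant2m+1$. In each case we apply move $G$ to a frame without hubs, and we check the assumptions of Remark~\ref{count:rem}. If the system is $m$-uniform, every empire has $m$ countries however the gluing is made.

\medskip

\noindent\textsc{Case 1:} \emph{$k=2p$.}
Then $m<p$. Take the system of Proposition~\ref{even:prop}, and as a frame take $p$ disjoint copies of the non-orientable frame of type $\partition{2}$ from Proposition~\ref{frames:prop}(1). We only have to make the result connected.

Consider the bipartite multigraph whose nodes are the components of $S_0$ and of $S_1$. It has one edge for each component of the frame, joining the two nodes glued to that component. There are $p$ edges, and at most $p$ nodes since each has degree at least $2$. So the multigraph contains a cycle. If it is disconnected, take an edge on a cycle and an edge in another component, and exchange their ends in $S_1$ by changing the gluing. This lowers the number of components. Repeating, we make the multigraph connected. Every component of $S_2$ meets the frame, so the surface is then connected.

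\medskip

\noindent\textsc{Case 2:} \emph{$k$ is odd and $k\geqslant3m-2$.}
Take the connected frame of Proposition~\ref{frames:prop}(2), and the $m$-uniform non-orientable system of the same type given by Proposition~\ref{odd:prop}.

\medskip

\noindent\textsc{Case 3:} \emph{$k=2p+1\leqslant3m-3$ and $m<p$.}
Take the connected $m$-uniform system of Proposition~\ref{connected:prop}. As a frame take the disjoint union, over the entries $d$ of its type, of the non-orientable frames of type $\partition{d}$.

\medskip

\noindent\textsc{Case 4:} \emph{$k=2p+1\leqslant3m-3$ and $m=p$.}
Then $p\geqslant4$, and we take the system of Proposition~\ref{extreme:prop}. Set $d=2j-t$. The pair $(d,t)$ is $(j+1,j-1)$ or $(j,j)$, with $j\geqslant2$. So Proposition~\ref{frames:prop}(3) gives a connected non-orientable frame of the same type as the system.

By Proposition~\ref{extreme:prop}(3), the labels $\omega$ and $Z$ are opposite on a hexagonal boundary cycle of $S_i$. We can therefore glue $S_i$ so that $\omega$ goes to $o_i$ and $Z$ goes to $o_{i+1}$. The empire $o_i$ then has $(p-j+1)+j-1=p$ countries. Every other empire is identified with a point having $\alpha=p$ and with a Hamiltonian factor, so it also has $p$ countries.

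\medskip

Since $k\geqslant2m+1$, an odd $k=2p+1$ has $m\leqslant p$. So the four cases cover all possibilities.
\end{proof}

\section{Realizability for the other numbers of empires}\label{other:sec}

The following result completes the proof of Theorem~\ref{minimal:thm}, and hence that of Theorem~\ref{main:thm}.

\begin{thm}
If $m\geqslant2$, $n\geqslant6m+2$ and $n\equiv2,4,5\pmod6$, the minimal datum for $n$ and $m$ is realizable.
\end{thm}

\begin{proof}
Write $n=3k+r$ with $r\in\{1,2\}$, so that $k\geqslant2m$. There is an $m$-uniform system of order $k$. For even $k$ it is given by Proposition~\ref{even:prop}. For odd $k$ it is given by Proposition~\ref{odd:prop} with type $\partition{2^{m-1},k-2m+2}$, and its surface is non-orientable.

\medskip

\noindent\textsc{Case 1:} $r=1$.
Then $n\equiv4\pmod6$, so $k$ is odd. Apply move $G$ to the system and to the connected frame of Proposition~\ref{hubs:prop}(1). The resulting surface is connected and non-orientable, and every empire, including the hub, has $m$ countries. Remark~\ref{count:rem} gives the conclusion.

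\medskip

\noindent\textsc{Case 2:} $r=2$.
Apply move $G$ to the system and to the connected frame of Proposition~\ref{hubs:prop}(2), whose hubs have $m$ and $m+\varepsilon$ rounds. Set $N=n(n-1)/2$, and note that $N\equiv1\pmod3$. We get a connected surface with $mn+\varepsilon$ vertices, $N-1$ edges and triangular faces, so its Euler characteristic is $mn+\varepsilon-(N-1)/3$.

Now apply move $T_3$. It gives $n$ mutually adjacent empires, with $m$ countries each, in a non-orientable surface of Euler characteristic
$$mn+\varepsilon-\frac{N-1}3-(\varepsilon+1)=mn-\left\lceil\frac N3\right\rceil=2-h(n,m).$$
This realizes the minimal datum.
\end{proof}

\end{document}
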